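# Logarithmic and sublogarithmic magnetic relaxation in assemblies of interacting ferromagnetic nanoparticles

Claude

*Autonomous unpublished manuscript*

## Abstract

Thermally activated decay of the magnetization is analyzed for interacting two-state nanoparticles, with all correlations and backward jumps retained. We prove that the time-logarithmic law, previously derived from a mean-field barrier, describes the many-particle dynamics with an error at most $2.6\sqrt{\eta/\Theta}+7T/\Theta$, at all times and for any number of particles. Here $\Theta$ is the demagnetizing energy and $\eta$ is a static measure of the departure from uniform couplings and barriers. The ratio $\eta/T$ may be arbitrarily large. For square arrays of rods of length $L$ and spacing $a$ we find $\eta/\Theta\simeq0.26\,a/L$, so the law becomes exact for long rods at low temperature. For compact particles it fails. We derive a replacement, accurate to absolute constant factors for any decreasing repulsive coupling on the square lattice. In a dipolar monolayer at low temperature, it gives an initial loss of magnetization proportional to $(T\ln t)^{2/3}$.

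## I. Introduction

A small ferromagnetic particle carries a single large moment, which anisotropy confines to two opposite directions. Reversal is thermally activated [1,2], so identical independent particles relax exponentially. Real assemblies often relax logarithmically in time. The traditional explanation is a broad distribution of barriers [3].

A second explanation comes from flux creep in superconductors, where the barrier grows as the magnetization decays [4]. Lottis, White and Dahlberg [5] found slow relaxation of this kind in a planar array with a mean demagnetizing field. Prozorov, Yeshurun, Prozorov and Gedanken [6] developed the idea for nanoparticles and obtained

$$M(t)=M_c\left[1-\frac{T}{\Theta}\ln\left(1+\frac{t}{t_0}\right)\right],\tag{1}$$

where $\Theta$ is an interaction energy. Their derivation replaces each local field by its average, and it holds only far from equilibrium.

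This replacement is hard to justify. The logarithmic regime requires $\Theta\gg T$, and the local field enters the rate through an exponential. Fluctuations much smaller than $\Theta$ can therefore change individual rates by many orders of magnitude.

Later analytical work used expansions in weak coupling [7–9] or an approximate treatment of the field fluctuations [10]. Simulations show clear departures from mean-field behavior [11,12], and Denisov, Lyutyy and Trohidou [11] stressed the absence of exact results against which to test the approximations. Rigorous derivations of mean-field spin dynamics take the interaction range to infinity at fixed temperature [13]. For diffusing particles, the modulated free energy of Bresch, Jabin and Wang [14] has recently given estimates uniform in time and temperature [15]. We know of no corresponding result for activated reversal.

In this work we start from the master equation of the whole assembly. We give a static condition under which Eq. (1) is correct, with an explicit error, and verify it for acicular particles. We then prove that compact particles obey a different law.

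Section II defines the model and states the two theorems. Section III explains the mechanism and obtains the irreversibility temperature. Section IV compares the results with earlier work. The proofs are in the Appendix.

## II. Model

### A. The assembly and its characterization

There are $N$ moments $\sigma_i=\pm1$. Their energy and local fields are

$$E=\frac12\sum_{i,j}J_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i,\qquad g_i=\sum_jJ_{ij}\sigma_j-h,\tag{2}$$

where $J_{ij}=J_{ji}$, $J_{ii}=0$, and $h$ is the Zeeman energy. We set $k_B=1$. Moment $i$ reverses at the rate

$$w_i=\Gamma_i\,e^{\sigma_ig_i/T},\qquad \Gamma e^{-\delta/T}\le\Gamma_i\le\Gamma .\tag{3}$$

The prefactor $\Gamma_i$ may depend on $i$ and on the other moments, but not on $\sigma_i$. Detailed balance then holds.

For example, the Néel barrier $U_a(1-\sigma_ig_i/2U_a)^2$ with attempt frequency $\nu$ gives $\Gamma_i=\nu\exp[-(U_a+g_i^2/4U_a)/T]$. Thus $\delta$ accounts for the quadratic term and for any spread of the anisotropy barrier $U_a$. The linear barrier corresponds to $\Gamma_i=\Gamma=\nu e^{-U_a/T}$ and $\delta=0$.

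Let $\hat m=N^{-1}\sum_i\sigma_i$, and let $N_\uparrow$ be the number of up moments. We characterize the couplings by two energies $\Theta>0$ and $\epsilon\ge0$ such that, in every configuration,

$$\sum_{i:\,\sigma_i=1}\ \sum_jJ_{ij}\sigma_j\ \ge\ N_\uparrow(\Theta\hat m-\epsilon).\tag{4}$$

In words, the up moments cannot arrange themselves so as to lower their average demagnetizing field below $\Theta\hat m$ by more than $\epsilon$. No lattice is assumed, and the couplings may have either sign. Every assembly satisfies Eq. (4) with a sufficiently large $\epsilon$. We put

$$\eta=\epsilon+\delta,\qquad m_\infty=(h+\eta)/\Theta .$$

Our examples are square arrays with spacing $a$, free edges and perpendicular easy axes. With the distance $r$ in units of $a$, point dipoles and thin rods with end poles $\pm Q$ have, respectively,

$$J(r)=\frac{D}{r^3},\qquad J(r)=\frac{2Q^2}{a}\left(\frac1r-\frac1{\sqrt{r^2+L^2/a^2}}\right).\tag{5}$$

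We write $J_0=\sum_{\mathbf r\ne0}J(r)$ for the sum over the infinite lattice.

### B. Relaxation procedure

All moments point up at $t=0$. The assembly then evolves by the master equation at fixed $h$ and $T$. Angular brackets denote averages over this evolution. The reduced magnetization is $m=\langle\hat m\rangle$, and the reversed fraction is $\rho=(1-m)/2$.

### C. Results

Define the logarithmic law, stopped at $m_\infty$, by

$$m_L(t)=\max\left\{1-\frac T\Theta\ln\left(1+\frac t{t_0}\right),\,m_\infty\right\},\qquad t_0=\frac{T}{2\Theta\Gamma}\,e^{-\Theta(1-m_\infty)/T}.\tag{6}$$

**Theorem 1.** *Assume Eqs. (3) and (4), $T\le\Theta/4$ and $|m_\infty|\le1/2$. For every $N$ and every $t\ge0$,*

$$\left\langle[\hat m-m_L(t)]^2\right\rangle^{1/2}\le2.6\sqrt{\frac\eta\Theta}+7\,\frac T\Theta .\tag{7}$$

*The coefficient 7 may be replaced by 2 as long as $m_L\ge m_\infty+T/\Theta$.*

*For square arrays of rods, Eq. (4) holds as $N\to\infty$ with*

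$$\Theta=\frac{4\pi Q^2L}{a^2}\left[1+O\!\left(\frac aL\right)\right],\qquad\epsilon=\frac{2\mathcal MQ^2}{a}+o(1),\tag{8}$$

*where $\mathcal M=1.6155\ldots$ is the Madelung constant of the square lattice.*

Thus Eq. (1) becomes exact for rods when $a/L$, $\delta/\Theta$ and $T/\Theta$ tend to zero, in any order.

The second theorem needs no small parameter in the couplings. Consider a square array with any positive, nonincreasing, summable $J(r)$. Let the particles be identical, with rates $w_i=w(\sigma_ig_i)$, where $w>0$ and

$$w'(x)/w(x)\ge1/T_*>0\qquad\text{for }|x|\le J_0+|h|.\tag{9}$$

The linear barrier has $T_*=T$. The Néel barrier has $T_*=T/[1-(J_0+|h|)/2U_a]$, provided $J_0+|h|<2U_a$.

Let $g_0=J_0-h>0$ be the initial field in the bulk. Define $u(t)$ and $\Omega(u)$ by

$$t\,w(g_0-u)=1,\qquad\Omega(u)=1+\sum_{\mathbf r\ne0}\min\left\{1,\frac{2J(r)}u\right\}.\tag{10}$$

For the linear barrier $u=T\ln(t/t_s)$, where $t_s=1/w(g_0)$.

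**Theorem 2.** *Suppose that $T_*\max\{1,\ln\Omega(u)\}\le u\le g_0/4$. Every limit point of $\rho(t)$ as $N\to\infty$ satisfies*

$$\frac1{3\,\Omega(u)}\le\rho(t)\le\frac{76}{\Omega(u)} .\tag{11}$$

*For point dipoles at fixed $h/D$, let $u/D\to0$ and $T_*\ln(D/u)/u\to0$. Then*

$$\frac{2^{1/3}}{3\pi}-o(1)\ \le\ \frac{1-m(t)}{(u/D)^{2/3}}\ \le\ 2\left(\frac3{8\pi}\right)^{2/3}+o(1).\tag{12}$$

The two constants in Eq. (12) are approximately $0.134$ and $0.485$.

## III. Magnetic relaxation in the interacting assembly

### A. Effective barrier beyond the mean field

We first give the physical picture, which is not used in the proofs. A reversed moment lowers the driving field at distance $r$ by $2J(r)$. By time $t$, a moment has had the chance to reverse if its field has been lowered by less than $u(t)$. Relaxation therefore proceeds until almost every remaining moment is blocked by a reduction of at least $u$.

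Mean-field theory spreads the total reduction $2J_0$ of each reversal evenly over the array, which gives $\rho=u/2J_0$. In fact any reduction beyond $u$ at a given site is wasted, because that site is already blocked. Each reversal blocks about $\Omega(u)$ sites, and $\rho\sim1/\Omega$.

For long rods most of $J_0$ comes from many weak, distant couplings, so little is wasted. For point dipoles $J_0$ is dominated by near neighbors. The blocked region then has a radius of order $(D/u)^{1/3}$, which produces the exponent $2/3$.

### B. Equations of magnetic relaxation

The mean-field equation corresponding to Eq. (3) is

$$\frac{d\bar m}{dt}=-\Gamma\left[(1+\bar m)e^{G/T}-(1-\bar m)e^{-G/T}\right],\qquad G=\Theta(\bar m-m_\infty),\tag{13}$$

with $\bar m(0)=1$. We show in the Appendix that, for every $T$, $h$, $N$ and $t$,

$$\left\langle(\hat m-\bar m)^2\right\rangle\le\frac\eta\Theta\,[6+8I(t)],\qquad I(t)=\Gamma\int_0^te^{-G/T}\,dt' .\tag{14}$$

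The integral $I$ stays small throughout the logarithmic regime, because it involves only the backward rate. Equation (14) contains neither $\eta/T$ nor the large forward rate. This is why the estimate survives over exponentially long times.

The order $\eta/\Theta$ in Eq. (14) cannot be lowered. For $J_{ij}=\Theta/N$ one has $\epsilon=\Theta/N$, and as $T\to\infty$ at fixed $\Gamma t$ the variance of $\hat m$ tends to $(1-m^2)/N$.

For rods with $L\ge a$, Eq. (11) describes the crossover between the two laws. Write $\asymp$ for equality up to absolute constant factors. Then $J_0\asymp Q^2L/a^2$, and $J(r)\asymp Q^2/ar$ for $r\le L/a$, while $J(r)\asymp Q^2L^2/a^3r^3$ beyond that distance.

If $Q^2/L\le u\le J_0$, the sites with $r>L/a$ give $\Omega\gtrsim J_0/u$, and always $\Omega\le1+2J_0/u$. If $u<Q^2/L$, the truncation occurs in the dipolar tail and $\Omega\asymp(Q^2L^2/a^3u)^{2/3}$. Hence, in the window of Theorem 2 and for $u\le J_0$,

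$$1-m\asymp\max\left\{\frac u{J_0},\ \left(\frac aL\,\frac u{J_0}\right)^{2/3}\right\}.\tag{15}$$

The crossover occurs at $1-m\sim(a/L)^2$.

### C. Irreversibility temperature

Let $\Gamma=\nu e^{-U_a/T}$ and take a measuring time $\Delta t\ge t_0$. Define $T_{irr}$ by $m(\Delta t)-m_\infty=\Delta m$, where the resolution $\Delta m$ exceeds the right side of Eq. (7). Under the assumptions of Theorem 1, substitution in Eq. (6) gives

$$T_{irr}\ln\frac{2\Theta\nu\Delta t}{T_{irr}}=U_a-\Theta\,\Delta m+O\!\left(\sqrt{\eta\Theta}+T_{irr}\right).\tag{16}$$

The interaction sets the slope $T/\Theta$ of the decay, while its end point is set mainly by the single-particle barrier. The expression for $T_{irr}$ in Ref. [6] takes a similar form once its temperature-dependent $t_0$ is inserted.

## IV. Discussion

Table I collects the results for square arrays. Theorem 1 shows that the mechanism of Refs. [5,6] operates in the microscopic dynamics without any distribution of barriers. The required condition is $\eta\ll\Theta$. This is much weaker than the condition $\eta\ll T$ that an expansion of the rates would need. The theorem also covers the final approach to equilibrium.

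**Table I.** Relaxation of large square arrays with a linear barrier, $u=T\ln(t/t_s)$.

| Particles | Range | Result |
|---|---|---|
| Rods, $L\gg a$ | all $t$ | Eq. (6), with error at most about $1.3\sqrt{a/L}+7T/\Theta$ |
| Rods, $L\ge a$ | window of Theorem 2, $u\le J_0$ | Eq. (15) |
| Point dipoles | $T\ln(D/u)\ll u\ll D$ | $0.13\le(1-m)/(u/D)^{2/3}\le0.49$ |

Theorem 2 shows that Eq. (1) fails for the dipolar monolayer, the geometry in which the mechanism was first proposed. The true loss of magnetization exceeds the mean-field value $u/J_0$ by an unbounded factor, of order $(D/u)^{1/3}$. Faster initial relaxation was seen in the simulations of Ref. [11], and Eq. (12) supplies its asymptotic law.

Refitting $\Theta$ and $t_0$ cannot remove the discrepancy. For the linear barrier, Eq. (1) makes $1-m$ a convex function of $u$. Suppose such a function is at most $Cu^{2/3}$ at $u_1$ and at $u_2>u_1$. Then at $u=\sqrt{u_1u_2}$ it is at most $2C(u_1/u_2)^{1/6}u^{2/3}$. This contradicts Eq. (12) when $u_2/u_1$ is large.

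Several ingredients of the proofs come from earlier work. The functional used for Eq. (14) is a discrete analog of the modulated free energy [14,15]. Bounding an energy by a positive definite kernel goes back to Onsager [16] and is standard for Riesz energies [17]. The static scaling behind the exponent $2/3$ is familiar from minimal and greedy point configurations [17,18]. The new steps are the dynamical inequalities (A7) and (A11), which control activated jumps in both directions at nonzero temperature.

The results have limits. Two-state activated reversal is assumed throughout. Powders with random axes and broad size distributions, such as those measured in Ref. [6], are not covered by a small $\eta/\Theta$. The amplitude of the $2/3$ law is only bracketed, and observing the exponent requires a large $D/T$ and a narrow barrier distribution.

## V. Summary and conclusions

We have derived the time-logarithmic law from the master equation of an interacting assembly, with an error uniform in time and in the number of particles. The law is asymptotically exact for arrays of long rods. For a general decreasing repulsive coupling on the square lattice, the reversed fraction is instead of order $1/\Omega(u)$, where each coupling is truncated at the field reduction $u(t)$. For a dipolar monolayer this replaces $T\ln t$ by $(T\ln t)^{2/3}$.

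## Appendix: Derivation of the relaxation laws

### 1. Comparison with the mean-field equation

Apply Eq. (4) to $\sigma$ and to $-\sigma$, and add the results. This gives $\sum J_{ij}\sigma_i\sigma_j\ge N(\Theta\hat m^2-\epsilon)$, and hence

$$E/N\ge e(\hat m)-\tfrac32\eta,\qquad e(x)=\tfrac12\Theta x^2-\Theta m_\infty x .\tag{A1}$$

Applied to configurations with a single up moment, Eq. (4) gives $\sum_jJ_{ij}\le\Theta+\epsilon$. The initial energy therefore obeys $E/N\le e(1)+\frac32\eta$.

Let $P(\sigma,t)$ be the probability distribution, which is positive for $t>0$. Consider two configurations that differ only at site $i$, with probabilities $P_+$ and $P_-$ for $\sigma_i=\pm1$. They exchange the currents $j_\pm=P_\pm\Gamma_ie^{\pm g_i/T}$. Summing over all such pairs, put

$$A=N^{-1}\sum j_+,\qquad B=N^{-1}\sum j_- .$$

Then $\dot m=-2(A-B)$.

Since $N_\uparrow=N(1+\hat m)/2$ and $\langle\hat m^2\rangle\ge m^2$, Eq. (4) shows that the mean of $g_i$ over up moments and over $P$ is at least $\Theta m-\epsilon-h$. Likewise, the mean of $-g_i$ over down moments is at least $-\Theta m-\epsilon+h$. Define

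$$z=m-\bar m,\qquad A_*=\Gamma(1-\rho)e^{G/T},\qquad B_*=\Gamma\rho\,e^{-G/T}.$$

Jensen's inequality gives

$$T\ln(A/A_*)\ge\Theta z,\qquad T\ln(B/B_*)\ge-\Theta z-2\eta .\tag{A2}$$

The Cauchy–Schwarz inequality gives

$$N^{-1}\sum\sqrt{j_+j_-}\le\theta\equiv\Gamma\sqrt{\rho(1-\rho)} .\tag{A3}$$

Let $S=-N^{-1}\sum P\ln P$ and $f=\langle E\rangle/N-TS$. By detailed balance,

$$\dot f=-\frac TN\sum(j_+-j_-)\ln\frac{j_+}{j_-}\le0 .$$

Each summand equals $2\sum_\pm j_\pm\ln(j_\pm/\sqrt{j_+j_-})$. The log-sum inequality and Eq. (A3) therefore yield

$$\dot f\le-2T\left[A\ln(A/\theta)+B\ln(B/\theta)\right].\tag{A4}$$

Let $s(m)=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$, so that $s'(m)=-\operatorname{artanh}m$. Then

$$T\ln(A_*/\theta)=-T\ln(B_*/\theta)=G-Ts'(m).$$

Because $(A-A_*)\ln(A/A_*)\ge0$, we have

$$A\ln(A/\theta)\ge A\ln(A_*/\theta)+A_*\ln(A/A_*),$$

and similarly for $B$. Inserting these relations and Eq. (A2) in Eq. (A4), we obtain

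$$\dot f\le\dot m\,[G-Ts'(m)]-2\Theta z(A_*-B_*)+4\eta B_* .\tag{A5}$$

By Eq. (13), $-2(A_*-B_*)=\dot{\bar m}-2\Gamma z\cosh(G/T)$. Now define

$$W=f+Ts(m)-e(\bar m)-Gz .\tag{A6}$$

Since $e'(\bar m)=G$ and $\dot G=\Theta\dot{\bar m}$, its derivative is $\dot W=\dot f+Ts'\dot m-G\dot m-\Theta z\dot{\bar m}$. Equation (A5) becomes

$$\dot W\le-2\Theta\Gamma z^2\cosh(G/T)+4\eta B_*\le4\eta\,\Gamma e^{-G/T}.\tag{A7}$$

The function $W$ is continuous at $t=0$, and $W(0)\le\frac32\eta$. Subadditivity and concavity of the entropy give $S\le s(m)$. Together with Eq. (A1), this yields

$$\tfrac12\Theta\left\langle(\hat m-\bar m)^2\right\rangle-\tfrac32\eta\ \le\ W\ \le\ \tfrac32\eta+4\eta I,\tag{A8}$$

which proves Eq. (14).

### 2. The logarithmic law

Put $\tau=T/\Theta$, $\zeta=(6.5\,\eta/\Theta)^{1/2}$ and $Y=e^{-G/T}$. Equation (13) reads

$$\dot Y=\frac{2\Gamma c}{\tau},\qquad c=\frac{1+\bar m}2-\frac{1-\bar m}2\,Y^2 .$$

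Initially $G\ge\Theta/2>T$. While $G\ge T$ we have $\bar m\ge-1/2$, so

$$1\ge c\ge\tfrac14-\tfrac34e^{-2}>\tfrac17 .$$

Thus $G$ reaches $T$ at a finite time $t_1$.

For $t\le t_1$, integration gives $\bar m=1-\tau\ln(1+\bar c\,t/t_0)$ with $1/7\le\bar c\le1$. Therefore $0\le\bar m-m_L\le\tau\ln7<2\tau$. Also,

$$I\le\frac{7\tau}2\int_0^{1/e}Y\,dY<\frac1{16}.$$

By Eq. (14), the root-mean-square distance from $\hat m$ to $m_L$ is at most $\zeta+2\tau$. This interval contains all times at which $m_L\ge m_\infty+\tau$.

For $t\ge t_1$, let

$$m_1=\bar m(t_1)=m_\infty+\tau,\qquad F=e(m_1)-Ts(m_1),\qquad X^2=\langle(\hat m-m_1)^2\rangle .$$

Here $|m_1|\le3/4$, $e'(m_1)=T$ and $|s'(m_1)|<1$. Equation (A1) and the concavity of $s$ give

$$f(t)\ge F+\tfrac12\Theta X^2-2TX-\tfrac32\eta .$$

Since $s$ is concave and nonnegative, $s(m_1)-s(x)\le4\ln2\,|x-m_1|$ for all $|x|\le1$. Equations (A6) and (A8), with $|z(t_1)|\le\zeta$, then give

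$$f(t_1)\le F+\tfrac74\eta+4T\zeta .$$

Because $f(t)\le f(t_1)$, we find $X^2-4\tau X\le\zeta^2+8\tau\zeta$, and so $X\le\zeta+6\tau$. Finally, $m_\infty\le m_L(t)\le m_1$ for $t\ge t_1$, which adds at most $\tau$. Since $\sqrt{6.5}<2.6$, Eq. (7) follows.

### 3. Positive kernels and arrays of rods

Let $K(\mathbf r)\ge0$ be a summable, positive semidefinite kernel on the infinite lattice, with total sum $\hat K$. For any subset $\mathcal S$ of the array,

$$\sum_{i,j\in\mathcal S}K(\mathbf r_i-\mathbf r_j)\ge[\hat K-o(1)]\,\frac{|\mathcal S|^2}N,\tag{A9}$$

where $o(1)\to0$ as $N\to\infty$, uniformly in $\mathcal S$.

To see this, let $\chi$ be the indicator of the array enlarged by a margin of width $N^{1/4}$. Then $1_{\mathcal S}\cdot K\chi\ge[\hat K-o(1)]|\mathcal S|$ and $\chi\cdot K\chi\le\hat KN[1+o(1)]$. The Cauchy–Schwarz inequality for the quadratic form $K$ gives Eq. (A9).

The rod coupling is a positive mixture of Gaussians:

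$$J(r)=\int_0^\infty e^{-pr^2}d\omega(p),\qquad d\omega=\frac{2Q^2}{a\sqrt{\pi p}}\left(1-e^{-pL^2/a^2}\right)dp .$$

Let $\vartheta_p(k)=\sum_{l\in\mathbb Z}e^{-pl^2}\cos kl$. Jacobi's product formula shows that $\vartheta_p(k)\ge\vartheta_p(\pi)$ and $0<\vartheta_p(\pi)<1$. Hence

$$\sum_{\mathbf r\ne0}J(r)e^{i\mathbf k\cdot\mathbf r}=\int[\vartheta_p(k_1)\vartheta_p(k_2)-1]\,d\omega\ge-\epsilon_0,$$

where

$$\epsilon_0=\frac{2Q^2}a\int_0^\infty\frac{1-\vartheta_p(\pi)^2}{\sqrt{\pi p}}\,dp=\frac{2\mathcal MQ^2}a .$$

So $J$, extended by the value $\epsilon_0$ at the origin, is positive semidefinite. Apply Eq. (A9) to the set $\mathcal S$ of up moments, with $\Theta=J_0+\epsilon_0-o(1)$. The left side of Eq. (4) is then

$$2\sum_{i,j\in\mathcal S}J_{ij}-\sum_{i\in\mathcal S}\sum_jJ_{ij}\ge N_\uparrow[\Theta(1+\hat m)-2\epsilon_0-J_0]=N_\uparrow[\Theta\hat m-\epsilon_0-o(1)].$$

By Poisson summation, $\vartheta_p(0)^2-1-\pi/p=O(\min\{1,1/p\})$. Since $\int(\pi/p)\,d\omega=4\pi Q^2L/a^2$, we obtain $J_0=4\pi Q^2L/a^2+O(Q^2/a)$. This proves Eq. (8) and completes the proof of Theorem 1.

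### 4. The reversed fraction for a general repulsive coupling

Let $n_i=(1-\sigma_i)/2$, and let $d_i=J_0-\sum_jJ_{ij}\ge0$ be the field missing because of the edges. The site average $\bar d$ tends to zero as $N\to\infty$. We have

$$g_i=g_0-v_i,\qquad v_i=d_i+2\sum_jJ_{ij}n_j .$$

Define

$$\mathcal E=\frac1N\Big\langle\sum_id_in_i+\sum_{i\ne j}J_{ij}n_in_j\Big\rangle .$$

Reversing moment $i$ from up to down raises the bracketed quantity by $v_i$.

Fix the final time $t$, and with it $u$ and $\Omega$. Put $y=u+T_*\ln\Omega$, so that $y\le2u\le g_0/2$. With $A$ and $B$ again the forward and backward rates per site, the master equation gives, at any time $t'$,

$$\frac d{dt'}(\mathcal E-y\rho)+2(g_0-y)B=\frac1N\sum_i\langle x_i\,w(g_0-y-x_i)\rangle,\tag{A10}$$

where $x_i=g_0-y-\sigma_ig_i$.

Terms with $x_i\le0$ are nonpositive. By Eq. (9), each of the others is at most

$$x_ie^{-x_i/T_*}w(g_0-y)\le\tfrac12T_*\,w(g_0-y).$$

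Equations (9) and (10) also give $t\,w(g_0-y)\le1/\Omega$. Put $\mathcal A=\int_0^tA\,dt'$ and $\mathcal B=\int_0^tB\,dt'$, so that $\rho=\mathcal A-\mathcal B$. Integrating Eq. (A10) and using $2(g_0-y)\ge g_0$, we obtain

$$\mathcal E+g_0\mathcal B\le y\rho+\frac{T_*}{2\Omega}.\tag{A11}$$

*Lower bound.* The indicator that site $i$ is either reversed or has $v_i>u$ is at most

$$n_i+\frac{d_i}u+\sum_jn_j\min\{1,2J_{ij}/u\}.$$

Its average over sites and over $P$ is at most $\rho\Omega+\bar d/u$. Every other site reverses at a rate of at least $w(g_0-u)=1/t$. Since $\rho\le\mathcal A$, at all times $t'\le t$ we have

$$\frac{d\mathcal A}{dt'}\ge\frac{1-\bar d/u-\Omega\mathcal A}{t}.$$

Integration gives $\Omega\mathcal A(t)\ge(1-\bar d/u)(1-e^{-\Omega})$. We bound $\mathcal B$ by Eq. (A11), using $\mathcal E\ge0$, and let $N\to\infty$:

$$\left(1+\frac y{g_0}\right)\rho\,\Omega\ge1-e^{-\Omega}-\frac{T_*}{2g_0}.\tag{A12}$$

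With $\Omega\ge1$, $y\le g_0/2$ and $T_*\le g_0/4$, this gives $\rho\Omega>1/3$.

*Upper bound.* Let $\phi(\mathbf r)=\min\{1,2J(r)/u\}$ and $\phi(0)=1$, so that $\sum\phi=\Omega$. For $0<\lambda<1$ the set $\{\phi>\lambda\}$ is a lattice disk. Let $(k,k)$ be its outermost diagonal point, with $k\ge0$. The disk contains the square $|r_1|,|r_2|\le k$, and it has at most $[2\sqrt2(k+1)+1]^2<15(k+1)^2$ sites.

The Fejér kernel

$$\prod_{\alpha=1,2}\max\left\{0,\,1-\frac{|r_\alpha|}{k+1}\right\}$$

is positive semidefinite and lies below the indicator of the disk. It equals 1 at the origin and has sum $(k+1)^2$. Integrating these kernels over $\lambda$ gives a positive semidefinite $K\le\phi$ with $K(0)=1$ and $\hat K\ge\Omega/15$.

Apply Eq. (A9) to the reversed moments and use $\langle|\mathcal S|^2\rangle\ge N^2\rho^2$. As $N\to\infty$,

$$\mathcal E\ge\frac u2\left(\frac{\rho^2\Omega}{15}-\rho\right).$$

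With $y\le2u$ and $T_*\le u$, Eq. (A11) gives $(\rho\Omega)^2/15\le5\rho\Omega+1$. Hence $\rho\Omega<76$, and Eq. (11) is proved.

*Point dipoles.* As $u/D\to0$, a Riemann sum gives

$$\Omega\simeq\left(\frac{2D}u\right)^{2/3}\int\min\{1,r^{-3}\}\,d^2r=3\pi\left(\frac{2D}u\right)^{2/3}.$$

In the limit stated in the theorem, $y/u\to1$, while $T_*/u$ and $u/g_0$ tend to zero. Equation (A12) then gives $\rho\Omega\ge1-o(1)$, which is the lower bound in Eq. (12).

For the upper bound, let $\rho$ be the limit point under consideration and take

$$K(\mathbf r)=\frac2{\sqrt\pi}\int_0^{\pi\rho}p^{1/2}e^{-pr^2}dp\le r^{-3}.$$

This kernel is positive semidefinite, and $K(0)=\frac{4\pi}3\rho^{3/2}$. Poisson summation gives $\sum_{\mathbf r}e^{-pr^2}\ge\pi/p$, so $\hat K\ge4\pi\rho^{1/2}$. By Eq. (A9),

$$\mathcal E\ge D[\hat K\rho^2-K(0)\rho]\ge\frac{8\pi}3D\rho^{5/2}.$$

Equation (A11), with $1/\Omega\le3\rho$, now gives $\frac{8\pi}3D\rho^{3/2}\le y+\frac32T_*=u[1+o(1)]$. This is the upper bound in Eq. (12), and Theorem 2 is proved.

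## References

1. L. Néel, Ann. Géophys. **5**, 99 (1949).
2. W. F. Brown, Jr., Phys. Rev. **130**, 1677 (1963).
3. R. Street and J. C. Woolley, Proc. Phys. Soc. A **62**, 562 (1949).
4. P. W. Anderson, Phys. Rev. Lett. **9**, 309 (1962).
5. D. K. Lottis, R. M. White, and E. D. Dahlberg, Phys. Rev. Lett. **67**, 362 (1991).
6. R. Prozorov, Y. Yeshurun, T. Prozorov, and A. Gedanken, Phys. Rev. B **59**, 6956 (1999); cond-mat/9811206.
7. P. E. Jönsson and J. L. García-Palacios, Europhys. Lett. **55**, 418 (2001).
8. P.-M. Déjardin, arXiv:1109.4294.
9. D. Ledue, R. Patte, F. Vernay, and H. Kachkachi, arXiv:2609.39811.
10. S. I. Denisov and K. N. Trohidou, Phys. Rev. B **64**, 184433 (2001).
11. S. I. Denisov, T. V. Lyutyy, and K. N. Trohidou, Phys. Rev. B **67**, 014411 (2003).
12. Ò. Iglesias and A. Labarta, Phys. Rev. B **70**, 144401 (2004).
13. A. De Masi, E. Orlandi, E. Presutti, and L. Triolo, Nonlinearity **7**, 633 (1994).
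14. D. Bresch, P.-E. Jabin, and Z. Wang, Duke Math. J. **172**, 2591 (2023).
15. J. Lee and P. Ghosal, arXiv:2610.15950.
16. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
17. D. P. Hardin, T. J. Michaels, and E. B. Saff, arXiv:1804.05237.
18. A. López García and E. B. Saff, Math. Comp. **79**, 2287 (2010).
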